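\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Disentanglement approach to Lee--Yang ground states: equatorial diffusion and the removal of exponential fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The imaginary time evolution of a quantum spin system can be written exactly as an average over stochastic product states. This disentanglement approach is limited by fluctuations that grow exponentially with the product of system size and time, even after importance sampling about the saddle point. Here we show that this growth can be removed for Suzuki--Fisher Hamiltonians. These include the ferromagnetic quantum Ising model on any graph and at any transverse field, as well as models with no known cure for the sign problem. We construct an exact, real diffusion that keeps each spin on the equator of its Bloch sphere, steered by a feedback of one complex number per spin. The growth rate of fluctuations is bounded by a quadratic form in the error of the feedback, and vanishes for the optimal one. An explicit feedback, obtained by diagonalizing clusters of radius $R$, gives a rate per spin that is exponentially small in $R$ in any positive longitudinal field, and $O(\log R/R)$ at zero field. In a field, local observables can then be estimated with a variance independent of size and time. On a lattice, accuracy $\epsilon$ costs $\epsilon^{-3-o(1)}$ operations, with a leading exponent that does not depend on the field or the couplings. Finally, we show that entanglement bounds from below the fluctuations of schemes based on independent forwards and backwards trajectories.
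\end{abstract}

\maketitle

\section{Introduction}
Classical methods for quantum spin ground states come with guarantees only in special situations. The ferromagnetic quantum Ising model and certain XY ferromagnets have no sign problem and admit polynomial-time Monte Carlo algorithms~\cite{bravyi,bravyiGosset}. Close to a decoupled limit, perturbation theory converges and can be evaluated efficiently~\cite{kirkwoodThomas,bdl}. Much recent work concerns the broader family of Hamiltonians for which Suzuki and Fisher proved a Lee--Yang theorem~\cite{suzukiFisher}. Some members of this family have a sign problem with no known remedy, and have been proposed as candidates for quantum advantage~\cite{wong,rayudu,bglw}. A longitudinal field opens a gap in all of them, which leads to efficient quantum algorithms~\cite{rayudu,bglw}. The best classical results that we know of for the whole family rest on analytic continuation in the field~\cite{harrow,wei}. In particular, Wei~\cite{wei} obtains deterministic polynomial-time algorithms on bounded-degree graphs at a fixed positive field, with a polynomial whose degree depends on the field and the couplings.

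The disentanglement approach~\cite{hoganChalker,galitski,ringelGritsev,stochasticApproach} instead expresses time evolution as an average over non-interacting spins driven by correlated noise. De Nicola~\cite{deNicola} applied it to ground states and introduced importance sampling about the mean field saddle point. For the Ising model of $N$ spins in $D$ dimensions, the variance was found numerically to grow exponentially in imaginary time, at a rate close to $2DN$ in the units of that work. Importance sampling lowered only the prefactor. Ref.~\cite{deNicola} left open whether this growth can be eliminated, and how it is related to entanglement. Time-dependent and trajectory-dependent shifts of the noise were later introduced for real time evolution~\cite{deNicolaRealTime,begg1,begg2}; they extend the accessible times, but are not known to remove the growth. A related difficulty is familiar from projector Monte Carlo. An exact trial state formally gives zero variance, but for a complex trial state the optimal drift is complex, and singular at its zeros. In practice one imposes a phase constraint, which makes the method approximate~\cite{ortiz,zhangKrakauer}.

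In this manuscript, we address both questions. In Section~\ref{sec:formalism}, we construct an exact disentanglement scheme for Suzuki--Fisher Hamiltonians in which the spins never leave the equator. The scheme depends on a freely chosen feedback. In Section~\ref{sec:sampling}, we show that the optimal feedback removes the growth of fluctuations with time at all couplings, including quantum critical points [Eq.~(\ref{eq:optimal})]. We then give an explicit feedback whose growth rate per spin tends to zero with its range [Eqs~(\ref{eq:rateField}) and~(\ref{eq:rateZero})]. In a field, this yields estimates of local observables with bounded variance [Eq.~(\ref{eq:observableVariance})], at a cost with a fixed exponent [Eq.~(\ref{eq:cost})]. In Section~\ref{sec:entanglement}, we derive a lower bound on fluctuations in terms of entanglement. We discuss the limitations of the method in Section~\ref{sec:conclusions}. All results are analytical, and the longer estimates are given in the Appendices.

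\section{Disentanglement on the Equator}\label{sec:formalism}
\subsection{Suzuki--Fisher Hamiltonians}
Consider $N$ spins $1/2$ on a finite graph with bonds $\langle ij\rangle$. Let $\hat X_i,\hat Y_i,\hat Z_i$ be Pauli matrices and $\hat{\bm\sigma}_i=(\hat X_i,\hat Y_i)$. We study
\begin{align}\label{eq:H}
\hat H={}&-\sum_{\langle ij\rangle}\big(J_{ij}\hat Z_i\hat Z_j+\hat{\bm\sigma}_i\cdot K_{ij}\hat{\bm\sigma}_j\big)\nonumber\\
&-\sum_i\big(h_i\hat Z_i+\bm b_i\cdot\hat{\bm\sigma}_i\big),
\end{align}
where $K_{ij}=K_{ji}^T$ are real $2\times2$ matrices and $\bm b_i\in\mathbb R^2$ are arbitrary. The Suzuki--Fisher conditions are
\begin{equation}\label{eq:SF}
\|K_{ij}\|\le J_{ij},\qquad h_i\ge0 ,
\end{equation}
with $\|\cdot\|$ the operator norm. The Ising model of Ref.~\cite{deNicola} corresponds, up to units, to $K_{ij}=0$, $h_i=0$, $\bm b_i=(\Gamma,0)$. The class also contains bipartite Heisenberg antiferromagnets, after a sublattice rotation, and the phase-shifted EPR models of Ref.~\cite{wong}. The antisymmetric part of $K_{ij}$ is a Dzyaloshinskii--Moriya coupling. We denote the ground state energy by $E_0$ and set
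\begin{equation}
h=\min_i h_i,\qquad \Lambda=\max_i\Big(h_i+|\bm b_i|+3\sum_jJ_{ij}\Big).
\end{equation}

For $\theta\in\mathbb R^N$, we define the equatorial product state
\begin{equation}
\ket\theta=\bigotimes_i\big(e^{-\ii\theta_i/2}\ket0_i+e^{\ii\theta_i/2}\ket1_i\big),
\end{equation}
where $\hat Z_i\ket0_i=\ket0_i$ and $\hat Z_i\ket1_i=-\ket1_i$. It has squared norm $2^N$, and its disentangling variables $\xi_i=e^{\ii\theta_i}$ have unit modulus. We write $\ket{\bm 0}=\otimes_i\ket0_i$. The Euclidean Loschmidt amplitude for an initial state $\ket{\theta^0}$ is
\begin{equation}
A(\tau)=\bra{\bm 0}e^{-\tau\hat H}\ket{\theta^0}.
\end{equation}

\subsection{Stochastic Equations}\label{sec:SDE}
Let $\partial_i=\partial/\partial\theta_i$, $\bm r_i=(\cos\theta_i,\sin\theta_i)$ and $\bm t_i=\partial_i\bm r_i$. One checks directly that
\begin{subequations}
\begin{align}
\hat Z_i\ket\theta&=2\ii\,\partial_i\ket\theta,\\
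\hat{\bm\sigma}_i\ket\theta&=(\bm r_i+2\bm t_i\partial_i)\ket\theta,\\
0&=(\partial_i^2+\tfrac14)\ket\theta .\label{eq:null}
\end{align}
\end{subequations}
Substituting the first two identities in Eq.~(\ref{eq:H}) gives
\begin{align}\label{eq:differential}
-\hat H\ket\theta=\Big[U&+2\sum_i(\partial_iU+\ii h_i)\partial_i\nonumber\\
&-4\sum_{\langle ij\rangle}w_{ij}\partial_i\partial_j\Big]\ket\theta ,
\end{align}
with the real functions
\begin{subequations}
\begin{align}
U&=\sum_i\bm b_i\cdot\bm r_i+\sum_{\langle ij\rangle}\bm r_i\cdot K_{ij}\bm r_j,\\
w_{ij}&=J_{ij}-\bm t_i\cdot K_{ij}\bm t_j .
\end{align}
\end{subequations}
By Eq.~(\ref{eq:SF}), $0\le w_{ij}\le2J_{ij}$ for all angles. This sign is the form taken here by the condition on second-order coefficients in Wei's classification of Lee--Yang generators~\cite{wei}.

Any multiple of Eq.~(\ref{eq:null}) can be added to Eq.~(\ref{eq:differential}). This is an instance of a diffusion gauge~\cite{deuarDrummond}, and the same operator is used with a constant coefficient in fixed-phase Monte Carlo with continuous spins~\cite{melton}. The new step is to choose the coefficient so that importance sampling produces no imaginary drift.

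We call \textit{feedback} any set of functions
\begin{equation}
\tilde m_i(t,\theta)=\tilde\mu_i+\ii\tilde\nu_i,\qquad \tilde\mu_i>0,
\end{equation}
that are smooth for $0\le t\le\tau$ and $2\pi$-periodic in each angle. Given a feedback, we define a real symmetric matrix by
\begin{equation}\label{eq:D}
\cD_{ii}=\frac{2}{\tilde\mu_i}\Big(h_i+\sum_jw_{ij}\tilde\mu_j\Big),\qquad \cD_{ij}=-2w_{ij},
\end{equation}
where $w_{ij}=0$ if $\langle ij\rangle$ is not a bond. By construction,
\begin{equation}\label{eq:Dmu}
\sum_j\cD_{ij}\tilde\mu_j=2h_i .
\end{equation}
Moreover, $2\cD$ is the covariance of a real noise. Take independent Brownian motions $B_i$ on the sites and $B_{ij}=-B_{ji}$ on the bonds, and let
\begin{equation}\label{eq:noise}
\dd n_i=2\sqrt{\frac{h_i}{\tilde\mu_i}}\,\dd B_i+2\sum_j\sqrt{\frac{w_{ij}\tilde\mu_j}{\tilde\mu_i}}\,\dd B_{ij}.
\end{equation}
Then $\dd n_i\,\dd n_j=2\cD_{ij}\,\dd t$.

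Our scheme consists of the Ito equations
\begin{subequations}\label{eq:SDE}
\begin{align}
\dd\theta_i&=\Big(2\partial_iU+\sum_j\cD_{ij}\tilde\nu_j\Big)\dd t+\dd n_i,\\
\dd W&=W\Big[\big(U+\tfrac14\Tr\cD\big)\dd t+\frac\ii2\sum_i\tilde m_i\,\dd n_i\Big],
\end{align}
\end{subequations}
with $\theta(0)=\theta^0$ and $W(0)=1$. The square root of a nonnegative function with bounded second derivatives is Lipschitz. The equation for $\theta$ therefore has bounded, real, Lipschitz coefficients, and a unique solution. The equation for $W$ is linear with bounded coefficients, so all moments of $W$ are finite.

Let $\ket{\Phi_t}=W(t)\ket{\theta(t)}$. In Ito's formula, the cross term between $\dd W$ and $\dd\theta$ contributes $\ii\sum_{ij}\cD_{ij}\tilde m_j\partial_i$ to the drift. Its part proportional to $\tilde\nu$ cancels the corresponding drift of $\theta$. By Eq.~(\ref{eq:Dmu}), its remaining part equals $2\ii\sum_ih_i\partial_i$. The diagonal of $\cD$ cancels against $\frac14\Tr\cD$ by Eq.~(\ref{eq:null}). What is left is Eq.~(\ref{eq:differential}), so that
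\begin{equation}\label{eq:dPhi}
\dd\ket{\Phi_t}=-\hat H\ket{\Phi_t}\dd t+\frac\ii2\sum_i(\tilde m_i-\hat Z_i)\ket{\Phi_t}\dd n_i .
\end{equation}
Since the moments of $W$ are finite, the stochastic integral has zero mean. Denoting the noise average by $\E$, we obtain
\begin{equation}\label{eq:unbiased}
\E\ket{\Phi_\tau}=e^{-\tau\hat H}\ket{\theta^0}
\end{equation}
for every feedback. The choice of feedback affects only the fluctuations.

For the Ising model, $w_{ij}=J_{ij}$ and $U=\Gamma\sum_i\cos\theta_i$. The noise rotates the two ends of each bond about the $z$ axis in opposite directions. It thus plays the role of a purely imaginary Hubbard--Stratonovich field, whose strength adapts to the state.

\section{Importance Sampling}\label{sec:sampling}
\subsection{Growth of Fluctuations}
We say that a scheme has \textit{growth rate at most $\beta$} if, for all $\tau$,
\begin{equation}\label{eq:beta}
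\E\|\Phi_\tau\|^2\le4^Ne^{(\beta-2E_0)\tau}.
\end{equation}
The squared norm of the mean~(\ref{eq:unbiased}) is asymptotically proportional to $e^{-2E_0\tau}$, provided that $\ket{\theta^0}$ overlaps with a ground state. This holds for almost every $\theta^0$, and for $\theta^0=0$ in the Ising model with $\Gamma>0$. Thus $\beta$ controls the fluctuations relative to the signal.

Let $\bra{g_s}=\bra{\bm0}e^{-s\hat H}$, and define the mixed magnetizations
\begin{equation}\label{eq:m}
m_i(s,\theta)=\frac{\bra{g_s}\hat Z_i\ket\theta}{\braket{g_s}{\theta}}.
\end{equation}
We show in Section~\ref{sec:optimal} that the denominator never vanishes. Consider the process $\cA_t=\braket{g_{\tau-t}}{\Phi_t}$. It starts from $\cA_0=A(\tau)$ and ends at $\cA_\tau=\braket{\bm0}{\Phi_\tau}$, which is the estimator of $A(\tau)$. Since $|\braket{\bm0}{\theta}|=1$,
\begin{equation}\label{eq:norm}
\|\Phi_\tau\|^2=2^N|\cA_\tau|^2 .
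\end{equation}
The drift in Eq.~(\ref{eq:dPhi}) cancels the time derivative of $\bra{g_{\tau-t}}$, leaving
\begin{equation}\label{eq:dA}
\dd\cA_t=\frac\ii2\cA_t\sum_i\delta_i\,\dd n_i,
\end{equation}
where $\delta_i=\tilde m_i(t,\theta)-m_i(\tau-t,\theta)$. By Eq.~(\ref{eq:noise}), the drift of $|\cA_t|^2$ is $Q|\cA_t|^2$, with
\begin{equation}\label{eq:Q}
Q=\sum_i\frac{h_i|\delta_i|^2}{\tilde\mu_i}+\sum_{\langle ij\rangle}w_{ij}\frac{|\tilde\mu_j\delta_i-\tilde\mu_i\delta_j|^2}{\tilde\mu_i\tilde\mu_j}.
\end{equation}
If $Q\le\bar Q$ at all times and angles, Gronwall's inequality gives
\begin{equation}\label{eq:secondMoment}
\E|\cA_\tau|^2\le|A(\tau)|^2e^{\bar Q\tau}.
\end{equation}
Together with Eq.~(\ref{eq:norm}) and $|A(\tau)|\le2^{N/2}e^{-E_0\tau}$, this shows that the growth rate is at most $\bar Q$. The rate is therefore controlled by the squared error in $N$ one-spin quantities.

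\subsection{Optimal Feedback}\label{sec:optimal}
Equation~(\ref{eq:dA}) suggests taking $\tilde m_i=m_i$. This is allowed only if $m_i$ is finite and has positive real part, which we now prove.

To a bra $\bra g$ we associate the polynomial
\begin{equation}
g(\xi)=\bra g\bigotimes_i\big(\ket0_i+\xi_i\ket1_i\big),
\end{equation}
which has degree at most one in each variable. We call $g$ \textit{stable} if it has no zero on the closed polydisk $|\xi_i|\le1$. For stable $g$ we can write
\begin{equation}\label{eq:a}
g(\xi)=g(\xi)\vert_{\xi_i=0}\,(1+a_i\xi_i),\qquad|a_i|<1,
\end{equation}
where $a_i$ depends on the other variables. For $g=g_s$ and $\xi_j=e^{\ii\theta_j}$, one has
\begin{equation}\label{eq:ma}
m_i=\frac{1-a_i\xi_i}{1+a_i\xi_i},
\end{equation}
so stability implies $\re m_i>0$.

Suppose that $g_s$ is stable for all $s\le\tau$. Then $\tilde m_i(t,\theta)=m_i(\tau-t,\theta)$ is a feedback, and $\cA_t$ is constant by Eq.~(\ref{eq:dA}). Equations~(\ref{eq:unbiased}) and~(\ref{eq:norm}) then give, for every bra $\bra f$ and every $\theta^0$,
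\begin{equation}\label{eq:domination}
|\bra fe^{-\tau\hat H}\ket{\theta^0}|\le2^{N/2}\|f\|\,|\braket{g_\tau}{\theta^0}| .
\end{equation}
Stability is an open condition, and $g_0=1$ is stable. If stability ever fails, there is thus a first time $s_*>0$ at which it does. Choose $\bra f=\bra{\bm0}e^{s_*\hat H}$. For $\tau<s_*$, the polynomial of $\bra fe^{-\tau\hat H}$ divided by $g_\tau$ is holomorphic on the closed polydisk. It is bounded by $2^{N/2}\|f\|$ on the torus $|\xi_i|=1$, and hence throughout by the maximum principle. As $\tau\to s_*$ its numerator tends to $1$. Therefore $g_{s_*}$ has no zeros, a contradiction.

We conclude that $g_s$ is always stable. This zero-freeness is a form of the Suzuki--Fisher theorem~\cite{suzukiFisher}, and contraction estimates for ratios of such polynomials appear in Refs~\cite{bglw,wei}. Here both follow from the diffusion, which also yields our first result. \textit{For every Hamiltonian~(\ref{eq:H}) satisfying Eq.~(\ref{eq:SF}), the optimal feedback gives}
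\begin{equation}\label{eq:optimal}
e^{-\tau\hat H}\ket{\theta^0}=A(\tau)\;\E\bigotimes_i\big(\ket0_i+e^{\ii\theta_i(\tau)}\ket1_i\big).
\end{equation}
All trajectories carry the same weight, the Loschmidt amplitude has zero variance, and $\beta=0$. Neither a gap nor a longitudinal field is needed. The optimal feedback does, however, presuppose knowledge of $g_s$, so we next replace it by a computable one.

\subsection{Cluster Feedback}\label{sec:cluster}
For each site $i$, keep only the terms of $\hat H$ supported within graph distance $R$ of $i$. Let $m_i^{(R)}(s,\theta)$ be the mixed magnetization~(\ref{eq:m}) of this cluster, which can be found by exact diagonalization. The cluster satisfies Eq.~(\ref{eq:SF}), so
\begin{equation}\label{eq:clusterFeedback}
\tilde m_i(t,\theta)=m_i^{(R)}(\tau-t,\theta)
\end{equation}
is a feedback. The truncation introduces no bias, by Eq.~(\ref{eq:unbiased}).

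Suppose first that $h>0$, and set $M=130\Lambda/h$. In Appendix~\ref{app:bounds} we prove that, for all $s$ and $\theta$,
\begin{subequations}\label{eq:bounds}
\begin{gather}
|m_i|\le M,\qquad\re m_i\ge1/M,\label{eq:margin}\\
|m_i-m_i^{(R)}|\le2M^2\,2^{-hR/(100\Lambda)} .\label{eq:locality}
\end{gather}
\end{subequations}
Equation~(\ref{eq:margin}) holds for $m_i^{(R)}$ as well. With $\delta=\max_i|\delta_i|$, each site term in Eq.~(\ref{eq:Q}) is then at most $h_iM\delta^2$, and each bond term is at most $8J_{ij}M^2\delta^2$. Summing gives $Q\le\frac43N\Lambda M^2\delta^2$. Hence, \textit{on any graph and at any coupling strength, the cluster feedback has growth rate at most}
\begin{equation}\label{eq:rateField}
\bar Q=6N\Lambda M^6\,2^{-hR/(50\Lambda)} .
\end{equation}

To include $h=0$, we still simulate $\hat H$, but compute the cluster feedback from $\hat H_\eta=\hat H-\eta\sum_i\hat Z_i$, with $0<\eta\le\Lambda$. Define $g_s$, $m_i$ and $\cA_t$ using $\hat H_\eta$. Equation~(\ref{eq:dA}) then acquires the drift $-\eta\cA_t\sum_im_i$. Since $\re m_i>0$, this term only decreases $|\cA_t|^2$. The bounds~(\ref{eq:bounds}) hold with $h$ replaced by $\eta$, and
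\begin{equation}
|\cA_0|\le2^{N/2}e^{-(E_0-\eta N)\tau}.
\end{equation}
The growth rate is therefore at most $2\eta N+\bar Q$, where $\bar Q$ is given by Eq.~(\ref{eq:rateField}) with $h\to\eta$. Choose $\eta=350\Lambda R^{-1}\log_2R$, with $R\ge2$ large enough that $\eta\le\Lambda$. Then $M\le R$ and $\bar Q\le6N\Lambda/R$, so that \textit{at any field, including zero, the growth rate is at most}
\begin{equation}\label{eq:rateZero}
\beta=N\Lambda\,\frac{700\log_2R+6}{R}.
\end{equation}
In particular, the rate per spin can be made arbitrarily small for the Ising model of Ref.~\cite{deNicola}, in every dimension and for every $\Gamma$, using clusters whose radius does not depend on $N$ or $\tau$.

\subsection{Local Observables}\label{sec:observables}
We now take $h>0$ and remove the exponential dependence on $N$ as well. For an operator $\hat{\mathcal O}$ acting on $k$ sites, consider
\begin{equation}\label{eq:Otau}
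\mathcal O(\tau)=\frac{\bra{\bm0}e^{-\tau\hat H}\hat{\mathcal O}e^{-\tau\hat H}\ket{\theta^0}}{A(2\tau)} .
\end{equation}
This tends to the ground state expectation value as $\tau\to\infty$; see Appendix~\ref{app:cost}. We estimate the numerator from a single trajectory of length $2\tau$, using the cluster feedback for that final time.

For a subset $S$ of the support of $\hat{\mathcal O}$, let $\theta^S$ be obtained from $\theta$ by adding $\pi$ to the angles in $S$. The vectors $\ket{\theta^S}$ are orthogonal and have equal norms, and
\begin{equation}\label{eq:expansion}
\hat{\mathcal O}\ket\theta=\sum_So_S\ket{\theta^S},\qquad\sum_S|o_S|^2\le\|\hat{\mathcal O}\|^2 .
\end{equation}
At time $\tau$ we draw $S$ uniformly, replace $\theta$ by $\theta^S$, and multiply $W$ by $2^ko_S$. On average this applies $\hat{\mathcal O}$, so $\braket{\bm0}{\Phi_{2\tau}}$ is an unbiased estimator of the numerator.

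By Eqs~(\ref{eq:a}) and~(\ref{eq:ma}), shifting one angle by $\pi$ multiplies $|\braket{g_s}{\theta}|$ by $|m_i|\le M$. The insertion thus multiplies $\E|\cA_t|^2$ by at most $(2M^2)^k\|\hat{\mathcal O}\|^2$. Applying Eq.~(\ref{eq:Q}) before and after it, we find
\begin{equation}\label{eq:observableVariance}
\frac{\E|\braket{\bm0}{\Phi_{2\tau}}|^2}{|A(2\tau)|^2}\le(2M^2)^k\|\hat{\mathcal O}\|^2e^{2\bar Q\tau}.
\end{equation}
The denominator is controlled by Eq.~(\ref{eq:secondMoment}). By Eq.~(\ref{eq:rateField}), $2\bar Q\tau\le1$ as soon as
\begin{equation}\label{eq:R}
R\ge\frac{50\Lambda}{h}\log_2\big(12N\Lambda\tau M^6\big).
\end{equation}
\textit{With such a cluster radius, $O(\epsilon^{-2})$ trajectories determine $\mathcal O(\tau)$ to accuracy $\epsilon$ with probability at least $2/3$, uniformly in $N$ and $\tau$.}

It remains to count the cost of the feedback and of time discretization. Let the graph be a subgraph of the $D$-dimensional hypercubic lattice, and fix $D$, $\Lambda$ and $h>0$. Let $\hat{\mathcal O}$ have bounded norm and a support of bounded diameter. In Appendix~\ref{app:cost} we show that it suffices to take $N$ and $\tau$ polylogarithmic in $1/\epsilon$. Equation~(\ref{eq:R}) then requires only $R=O(\log\log(1/\epsilon))$. As a result, \textit{the ground state expectation value of $\hat{\mathcal O}$ is obtained to accuracy $\epsilon$, with probability at least $2/3$, in}
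\begin{equation}\label{eq:cost}
\epsilon^{-3-o(1)}
\end{equation}
\textit{arithmetic operations, independently of the system size.}

Summing over the local terms of $\hat H$, with a median of repeated runs for each, gives $E_0$ to additive accuracy $\epsilon$ in $N(N/\epsilon)^{3+o(1)}$ operations. The field and the couplings enter only through the $o(1)$ term, whereas in Ref.~\cite{wei} they determine the degree of the polynomial. On the other hand, the algorithms of Ref.~\cite{wei} are deterministic and cover all bounded-degree graphs.

\section{Fluctuations and Entanglement}\label{sec:entanglement}
In Ref.~\cite{deNicola}, observables are computed from independent forwards and backwards trajectories. Fluctuations are measured by the normalization function $F=\braket{\Phi_b}{\Phi_f}$. With the optimal feedback, $|F|\le2^N|A|^2$ and $\E F\ge|A|^2$, so that
\begin{equation}\label{eq:upperF}
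\E|F|^2/|\E F|^2\le4^N
\end{equation}
at all times. We now show that a factor exponential in $N$ cannot in general be avoided with this estimator. The bound is similar in spirit to entanglement bounds on the cost of cutting quantum circuits~\cite{harrowLowe}.

Let $\Phi_f$ and $\Phi_b$ be independent copies of \textit{any} random product vector $\Phi$ with a finite second moment. Normalize it so that its mean $\ket\psi$ has unit norm. Then $\E F=1$ and $\E|F|^2=\Tr\varrho^2$, where $\varrho=\E\ket\Phi\bra\Phi$. For $0\le p\le1$, consider the one-spin map
\begin{equation}
\mathcal N(x)=(1-p)x+p\Tr(x)\,\openone .
\end{equation}
It is self-adjoint, and it adds to a one-spin projector $p$ times the orthogonal projector. Hence $\mathcal N^{\otimes N}(\ket\Phi\bra\Phi)\ge\ket\Phi\bra\Phi$ for every product vector. Writing $\chi=\mathcal N^{\otimes N}(\ket\psi\bra\psi)$, we obtain
\begin{equation}
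\Tr(\varrho\chi)\ge\E|\braket\psi\Phi|^2\ge1 .
\end{equation}
The Cauchy--Schwarz inequality gives $\Tr\varrho^2\ge1/\Tr\chi^2$. To evaluate $\Tr\chi^2$, we use $\mathcal N^2(x)=(1-p)^2x+2p\Tr(x)\openone$. The result is
\begin{equation}\label{eq:lowerF}
\frac{\E|F|^2}{|\E F|^2}\ge\Big[\sum_S(2p)^{|S|}(1-p)^{2(N-|S|)}\Tr\rho_S^2\Big]^{-1},
\end{equation}
where the sum runs over all sets of sites and $\rho_S$ is the reduced state of $\psi$ on $S$.

For example, let $\psi$ be the ground state of $N/2$ identical Ising dimers, in which each spin has purity $\kappa<1$. The right-hand side of Eq.~(\ref{eq:lowerF}) is then
\begin{equation}
\big[(1+p^2)^2-4p(1-p)^2(1-\kappa)\big]^{-N/2},
\end{equation}
which is exponentially large in $N$ for small $p>0$.

Entanglement thus sets a floor on the fluctuations of $F$ that no choice of product-state scheme can lower. By Eq.~(\ref{eq:upperF}), it does not force any growth with time in the models~(\ref{eq:H}). The estimator of Section~\ref{sec:observables} avoids the floor because it uses one continuous trajectory instead of two independent ones.

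\section{Conclusions}\label{sec:conclusions}
We have shown that the exponential growth of fluctuations with imaginary time is not intrinsic to the disentanglement approach for Suzuki--Fisher Hamiltonians. The Lee--Yang property makes the real part of each mixed magnetization positive. This is precisely what allows the imaginary part of the optimal drift to be traded for real noise, through Eq.~(\ref{eq:D}). The resulting scheme is unbiased for any feedback, has no growth for the optimal one, and approaches this limit with a feedback computed from finite clusters. It applies whether or not the Hamiltonian is stoquastic.

Several limitations remain. We have not tested the scheme numerically, and our constants are far too large to indicate which cluster sizes would be needed in practice. The $o(1)$ term in Eq.~(\ref{eq:cost}) deteriorates as $h\to0$, and Eq.~(\ref{eq:rateZero}) does not give a polynomial-time algorithm at zero field. Finally, outside the class~(\ref{eq:SF}) the functions $w_{ij}$ can be negative, and the noise~(\ref{eq:noise}) is no longer real. It would be interesting to determine whether another set of product states can replace the equator for frustrated antiferromagnets. Since Eq.~(\ref{eq:unbiased}) holds for any feedback, one could also optimize the feedback variationally without introducing bias.

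\appendix
\section{Bounds on the Mixed Magnetizations}\label{app:bounds}
In this Appendix we prove Eq.~(\ref{eq:bounds}). We first treat large fields, using a time-dependent version of the exponential ansatz of Refs~\cite{kirkwoodThomas,bdl}. We then continue analytically in the field, following the strategy of Refs~\cite{harrow,wei}.

\subsection{Large Fields}
Write
\begin{equation}
\hat H=-\sum_ih_i\hat Z_i-\sum_\alpha\lambda_\alpha\hat V_\alpha ,
\end{equation}
where $\alpha$ runs over sites and bonds, and the physical model has $\lambda_\alpha=1$. A bond term has norm at most $3J_{ij}$, so $\sum_{\alpha\ni i}\|\hat V_\alpha\|\le\Lambda$. No upper bound on the $h_i$ is used below. In this subsection we allow complex parameters with
\begin{equation}\label{eq:largeField}
\re h_i\ge100\Lambda,\qquad|\lambda_\alpha|\le2 .
\end{equation}

Let $\xi^S=\prod_{i\in S}\xi_i$. We define a commutative product by $\xi^S*\xi^T=\xi^{S\cup T}$ if $S$ and $T$ are disjoint, and zero otherwise. The norm $\|q\|_*=\sum_S2^{|S|}|q_S|$ is submultiplicative for this product.

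Multiplying a bra by $\hat V_\alpha$ defines a linear map $V_\alpha[\cdot]$ on polynomials. It commutes with $*$-multiplication by polynomials that do not involve the sites of $\alpha$. It sends a monomial to at most four monomials, with a coefficient vector of length at most $\|\hat V_\alpha\|$ and relative weights at most $1,2,2,4$. Hence $\|V_\alpha[q]\|_*\le5\|\hat V_\alpha\|\,\|q\|_*$.

As long as $g_s(0)\ne0$, we can write $g_s=g_s(0)\exp_*C$, with $C=\sum_{S\ne\emptyset}c_S\xi^S$ and $C=0$ at $s=0$. Let $C_\alpha$ collect the monomials of $C$ that meet $\alpha$. The equation $\partial_s\bra{g_s}=-\bra{g_s}\hat H$ becomes
\begin{subequations}
\begin{align}
\dot c_S&=-2\Big(\sum_{i\in S}h_i\Big)c_S+\sum_\alpha\lambda_\alpha(T_\alpha)_S,\\
T_\alpha&=\exp_*(-C_\alpha)*V_\alpha[\exp_*C_\alpha].
\end{align}
\end{subequations}
Define
\begin{equation}
x_i=\sum_{S\ni i}2^{|S|}|c_S|,\qquad y_i=\sum_{S\ni i}|S|\,2^{|S|}|c_S|\ge x_i .
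\end{equation}
While all $x_i\le1/4$, we have $\|C_\alpha\|_*\le1/2$, and so
\begin{equation}
\|T_\alpha\|_*\le5\|\hat V_\alpha\|\exp(2\|C_\alpha\|_*)\le14\|\hat V_\alpha\| .
\end{equation}
For $i\notin\alpha$, the part of $T_\alpha$ that contains $\xi_i$ is the change in $T_\alpha$ when the monomials containing $\xi_i$ are deleted from $C_\alpha$. Comparing the exponential series, its norm is at most $28\|\hat V_\alpha\|$ times the norm of the deleted monomials. A set $S$ meets terms of total strength at most $|S|\Lambda$, so these contributions sum to at most $28\Lambda y_i$. The right derivative of $x_i$ therefore obeys
\begin{equation}
\dot x_i\le-200\Lambda y_i+2(14\Lambda+28\Lambda y_i)=28\Lambda-144\Lambda y_i .
\end{equation}
This is negative when $x_i=1/4$, so no $x_i$ can exceed $1/4$. The logarithmic derivative of $g_s(0)$, equal to $\sum_ih_i+\sum_\alpha\lambda_\alpha(T_\alpha)_\emptyset$, then stays bounded. Thus $g_s(0)$ never vanishes, and $x_i\le1/4$ for all $s$.

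Next we use the standard induction for polymer gases~\cite{gruberKunz}. Fix $\xi$ in the closed polydisk. Let $\Xi_\Omega$ be the value of $\exp_*C$ with the variables outside a set $\Omega$ set to zero. For $i\in\Omega$,
\begin{equation}
\Xi_\Omega=\Xi_{\Omega\setminus i}+\sum_{i\in S\subseteq\Omega}c_S\xi^S\,\Xi_{\Omega\setminus S}.
\end{equation}
Suppose that, for all proper subsets of $\Omega$, $\Xi$ is nonzero and removing one site at most doubles $|\Xi|$. Then
\begin{equation}
\Big|\frac{\Xi_\Omega}{\Xi_{\Omega\setminus i}}-1\Big|\le\sum_{S\ni i}|c_S|2^{|S|-1}\le\frac18 ,
\end{equation}
which closes the induction. Taking $\Omega$ to be all sites shows that $g_s$ is stable and $|a_i|\le1/8$ throughout the domain~(\ref{eq:largeField}).

The function $a_i$ is holomorphic in the $\lambda_\alpha$. If some $\lambda_\alpha$ are set to zero, $g_s$ factorizes over the resulting connected components, and $a_i$ depends only on the component of $i$. Every nonconstant Taylor monomial of $a_i$ is therefore supported on a connected set of terms containing $i$. Those of degree at most $R$ lie within distance $R$ of $i$, and coincide with those of the cluster quantity $a_i^{(R)}$.

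Set all $\lambda_\alpha=\lambda$. The difference $a_i-a_i^{(R)}$ vanishes to order $R+1$ at $\lambda=0$, and is bounded by $1/4$ for $|\lambda|\le2$. By the Schwarz lemma, at $\lambda=1$,
\begin{equation}\label{eq:largeFieldLocality}
|a_i-a_i^{(R)}|\le2^{-R}.
\end{equation}

\subsection{Arbitrary Positive Fields}
Now let $\lambda_\alpha=1$ and $h_j\ge h$, with $0<h\le\Lambda$. Replace each $h_j$ by $h_j-h+z$, where $\re z\ge0$.

The stability proof of Section~\ref{sec:optimal} applies to these complex fields. Indeed, one uses $\re h_j$ in Eqs~(\ref{eq:D}) and~(\ref{eq:noise}), and adds the real drift $-2\im h_j$ to $\theta_j$. Equation~(\ref{eq:dPhi}) is unchanged, and Hermiticity was not used in the proof. For fixed $s$ and $\xi$, the function $a_i(z)$ thus maps the closed right half-plane holomorphically into the unit disk.

The hyperbolic distance between $z=h$ and $z=100\Lambda$ is $\log(100\Lambda/h)$, and $|a_i(100\Lambda)|\le1/8$. By the Schwarz--Pick lemma, at $z=h$,
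\begin{equation}\label{eq:aBound}
\frac{1+|a_i|}{1-|a_i|}\le\frac97\,\frac{100\Lambda}{h}\le M .
\end{equation}
Together with Eq.~(\ref{eq:ma}), this proves Eq.~(\ref{eq:margin}). The same argument applies to the cluster.

The difference $a_i(z)-a_i^{(R)}(z)$ is bounded by $2$ on the strip $0\le\re z\le100\Lambda$. It obeys Eq.~(\ref{eq:largeFieldLocality}) on the right edge of the strip. Hadamard's three-lines theorem then gives, at $z=h$,
\begin{equation}
|a_i-a_i^{(R)}|\le2\cdot2^{-hR/(100\Lambda)}.
\end{equation}
Equation~(\ref{eq:aBound}) implies $1-|a_i|\ge2/(M+1)$, and likewise for $a_i^{(R)}$. By Eq.~(\ref{eq:ma}),
\begin{equation}
|m_i-m_i^{(R)}|\le\tfrac12(M+1)^2\,|a_i-a_i^{(R)}| ,
\end{equation}
and Eq.~(\ref{eq:locality}) follows.

\section{Computational Cost}\label{app:cost}
In this Appendix we derive Eq.~(\ref{eq:cost}). We count arithmetic operations and evaluations of elementary functions. Constants may depend on $D$, $h$, $\Lambda$, and the norm and diameter of $\hat{\mathcal O}$.

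\subsection{Finite Size and Finite Time}
We use two published results.

(i) A Hamiltonian~(\ref{eq:H}) satisfying Eq.~(\ref{eq:SF}) with $h>0$ has a unique ground state and a gap of at least $2h$~\cite[Theorem~1]{bglw}.

(ii) Suppose that one bond of a finite-range lattice Hamiltonian with bounded terms is switched off linearly, while the ground state stays unique and uniformly gapped. Then the expectation value of a local observable at distance $L$ from that bond changes by $O(e^{-cL/\log^2L})$, with constants independent of the volume~\cite[Section~3]{bachmann}.

Take a box extending a distance $L$ beyond the support of $\hat{\mathcal O}$. Switch off, one at a time, the $O(L^{D-1})$ bonds that leave it. Equation~(\ref{eq:SF}) holds throughout, so (i) and (ii) apply. Restricting to the box thus causes an error of at most $\epsilon$ for some $L$ polylogarithmic in $1/\epsilon$. From now on, $N$ denotes the number of spins in the box and $\psi$ its normalized ground state.

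Applying Eq.~(\ref{eq:domination}) with $f=\psi$ and $\tau\to\infty$, at angles for which $\braket\psi{\theta^0}\ne0$, shows that $\braket{\bm0}\psi\ne0$. Hence $g_s$, suitably normalized, tends to the polynomial $\psi(\xi)$ of $\bra\psi$. By Eq.~(\ref{eq:aBound}), changing one variable within the unit disk changes $|g_s|$ by a factor of at most $M$, and the same holds for the limit. The mean of $|\psi(\xi)|^2$ over the torus is $1$, so $|\psi(\xi)|\ge M^{-N}$ on the whole polydisk.

In particular, $|\braket{\bm0}\psi|$ and $|\braket\psi{\theta^0}|$ are at least $M^{-N}$ for every $\theta^0$. By (i), for large $\tau$,
\begin{equation}
|\mathcal O(\tau)-\bra\psi\hat{\mathcal O}\ket\psi|=O\big(2^{N/2}M^{2N}e^{-2h\tau}\big).
\end{equation}
It suffices to take $\tau=O(N+\log(1/\epsilon))$, which is again polylogarithmic in $1/\epsilon$.

\subsection{Time Discretization}
We integrate Eq.~(\ref{eq:SDE}) by the Euler method with step $\Delta$. Each Brownian increment is replaced by an independent random variable $\pm\sqrt\Delta$. Below, $P$ denotes a polynomial in $N$ that may change from line to line.

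Equation~(\ref{eq:expansion}) and the Cauchy--Schwarz inequality give, for any operator $\hat G$ on $k$ sites,
\begin{equation}
|\bra{g_s}\hat G\ket\theta|\le(2M^2)^{k/2}\|\hat G\|\,|\braket{g_s}\theta| .
\end{equation}
A derivative of $\braket{g_s}\theta$ with respect to $s$ inserts $-\hat H$, and a derivative with respect to $\theta_i$ inserts $-\ii\hat Z_i/2$. All derivatives of order at most four are therefore bounded by $P|\braket{g_s}\theta|$. The coefficients of Eq.~(\ref{eq:SDE}) are bounded by $P$, by Eq.~(\ref{eq:margin}). For $\Delta\le1/P$, the modulus of $\braket{g_s}\theta$ thus changes by at most a constant factor along one step.

At fixed signs, Taylor's theorem in $\sqrt\Delta$ shows that one step multiplies $\cA_t$ by
\begin{equation}
u=1+u_1\Delta^{1/2}+u_2\Delta+u_3\Delta^{3/2}+O(P\Delta^2),
\end{equation}
with $|u_j|\le P$. Under reversal of all signs, $u_1$ and $u_3$ are odd and $u_2$ is even. The means of $u_2$ and $|u_1|^2$ involve only the covariance of the noise. They therefore agree with the Ito calculation leading to Eqs~(\ref{eq:dA}) and~(\ref{eq:Q}), which gives $\E u_2=0$ and $\E|u_1|^2=Q$. Conditionally on the past,
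\begin{equation}
|\E u-1|\le P\Delta^2,\qquad\E|u|^2\le1+\bar Q\Delta+P\Delta^2 .
\end{equation}

The insertion of $\hat{\mathcal O}$ involves no discretization. Suppose that Eq.~(\ref{eq:R}) holds and $P\tau\Delta\le\epsilon$. After $2\tau/\Delta$ steps, the second moments of both estimators are $O(|A(2\tau)|^2)$, and their biases are $O(\epsilon|A(2\tau)|)$. By Chebyshev's inequality, $O(\epsilon^{-2})$ trajectories then determine the ratio~(\ref{eq:Otau}) to accuracy $O(\epsilon)$.

Since $N$ and $\tau$ are polylogarithmic in $1/\epsilon$, each trajectory has $\epsilon^{-1-o(1)}$ steps. Each step evaluates the feedback on $N$ clusters of $O(R^D)$ spins, with $R=O(\log\log(1/\epsilon))$. This costs $N2^{O(R^D)}$ operations up to polylogarithmic factors, which is $\epsilon^{-o(1)}$. Multiplying the three factors gives Eq.~(\ref{eq:cost}).

\end{document}
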